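\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathfrak F}
\newcommand{\Q}{\mathsf Q}
\newcommand{\ff}{\mathbf f}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Por}{Por}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[The union property in intuitionistic Lindstr\"om theorems]{The union property in Lindstr\"om theorems\\ for intuitionistic first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

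\begin{abstract}
Olkhovikov, Badia and Zoghifard characterized six versions of intuitionistic first-order logic by compactness, preservation under asimulations and the Tarski union property. They asked whether the last condition can be replaced, for instance by relativization. We weaken it to one-sided preservation along chains of a single, arbitrary limit length. We also show that relativization can replace it if compactness survives the addition of Boolean negation. Our principal result is that it can be neither dropped nor replaced by relativization alone. Each of the six logics has a proper extension by one generalized quantifier which is compact, is preserved under asimulations, relativizes, has the L\"owenheim--Skolem property and has recursively enumerable validities. There is no greatest compact extension preserved under asimulations.

\medskip
\emph{Math subject classification:} Primary 03C95; Secondary 03B55, 03C80.
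\end{abstract}

\maketitle

\section{Introduction}

Lindstr\"om's theorems \cite{lin} single out classical first-order logic among its extensions. No proper extension combines the L\"owenheim--Skolem property with compactness or, given an effective syntax, with a recursively enumerable set of validities. In the first theorem the L\"owenheim--Skolem property may be exchanged for invariance under partial isomorphism. It may also be exchanged for the Tarski union property (TUP), which says that the union of an elementary chain is an elementary extension of its members \cite{lin2,flum}.

For logics interpreted in Kripke models, partial isomorphisms give way to bisimulations. Van Benthem \cite{vanB} proved that basic modal logic is maximal among the compact, bisimulation invariant logics that admit relativization; see also \cite{bcv}. Several later characterizations assume TUP instead. They concern the global modality and the guarded fragment \cite{op}, restricted classes of frames \cite{enq}, and first-order modal logic \cite{zopo}. See \cite{otto} for a recent account, and \cite{ho} for an approach through ultraproducts.

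Badia and Olkhovikov \cite{baok} carried the method over to intuitionistic propositional logic, and Olkhovikov, Badia and Zoghifard \cite{obz} to the first-order case. The main theorem of \cite{obz} says that none of six standard intuitionistic first-order logics has a proper extension that is compact, is preserved under asimulations and has TUP. The principal question left open there is whether another natural condition can take the place of TUP, with relativization as the suggested candidate.

We answer this question for all six logics. Theorem~\ref{T:pos} strengthens the theorem of \cite{obz}: it is enough that each sentence, when true, remain true in unions of elementary chains of some one limit length. It also gives a characterization without chains, by relativization and compactness in the presence of Boolean negation. One would most like to omit the third condition altogether, as one can classically. Theorem~\ref{T:neg} shows that this is impossible, even if relativization, the L\"owenheim--Skolem property and recursive enumerability are all assumed in its place.

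The nearest negative results known to us are the following. Kurz and Venema \cite{kv} showed that compactness and bisimulation invariance alone do not characterize basic modal logic; there relativization restores maximality. Shelah and V\"a\"an\"anen \cite{sv} showed that Lindstr\"om's theorem fails for logics without negation, and that there is no strongest such logic with his two properties. Our logics are closed under implication, and their compactness covers assumptions of falsity as well as of truth.

The counterexample rests on the following idea. Below a descending $\omega$-chain of worlds one can often insert a limit world without changing the truth of any first-order intuitionistic formula. Asimulations can nevertheless detect such worlds, and patterns of them can spell out arbitrary sets. Our quantifier says, roughly, that a model does not spell out a correct description of itself. Descriptions can be inserted at will, so the truth values of the quantifier can be prescribed almost freely. This yields compactness.

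Section~\ref{S:standard} recalls the standard logics and Section~\ref{S:abstract} their abstract extensions. Section~\ref{S:Q} introduces the quantifier. Both theorems are stated and proved in Section~\ref{S:main}, and Section~\ref{S:end} lists some remaining questions.

\section{Standard intuitionistic logics}\label{S:standard}

\subsection{Preliminaries}
We use the framework of \cite{obz}, with lighter notation. A signature consists of predicate letters and constants. A Kripke model $\M$ consists of a poset $(W,\le)$, classical structures with non-empty, pairwise disjoint domains $A_w$ $(w\in W)$, and homomorphisms $A_w\to A_v$ for $w\le v$. These \emph{transitions}, written $a\mapsto a|v$, compose correctly and are identities for $w=v$. We say that $w$ \emph{sees} $v$ if $w\le v$, and write $\up w$ and $\dn w$ for the sets of worlds $\ge w$ and $\le w$. A \emph{submodel} has a subset of the worlds with the induced order, a substructure at each of them, and the restricted transitions.

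Formulas are built with $\bot,\wedge,\vee,\to,\forall,\exists$ and evaluated by Kripke's clauses. We usually suppress transitions, so that $v\models\varphi(\bar a)$ means $v\models\varphi(\bar a|v)$. A pair $(\Gamma,\Delta)$ of sets of formulas is \emph{satisfied} if all members of $\Gamma$ are true and all members of $\Delta$ are false.

There are six \emph{standard} logics. The logics $\mathsf{IL}$ and $\mathsf{CD}$ have no equality, and allow arbitrary and surjective transitions respectively. The logics $\mathsf{IL}^\equiv$, $\mathsf{CD}^\equiv$, $\mathsf{In}^\equiv$ and $\mathsf{Bi}^\equiv$ have equality, interpreted as identity in each $A_w$, and allow arbitrary, surjective, injective and bijective transitions respectively. \emph{Throughout, $\cL'$ is one of these six logics, and ``model'' means a model allowed by $\cL'$.}

A model can be viewed as a \emph{classical} structure with a sort of worlds and a sort of objects. The models then form an elementary class, and the truth of each $\cL'$-formula is first-order definable. The union of a chain of models is a model. If the inclusions in the chain preserve and reflect $\cL'$-formulas, then so do the inclusions into the union. This is Tarski's induction: a witness to $\exists$, or a counterexample to $\to$ or $\forall$, occurs in some member of the chain.

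\subsection{Asimulations and saturation}
An \emph{asimulation} \cite{o1,obz} between two models relates pairs $(w,\bar a)$ of either model, where $\bar a$ is a tuple at $w$, to pairs $(v,\bar b)$ of the other, with tuples of equal length. Whenever $(w,\bar a)\mathrel{Z}(v,\bar b)$, it is required that:
\begin{itemize}
\item atomic formulas true of $\bar a$ at $w$ are true of $\bar b$ at $v$;
\item for each $t\ge v$ there is $u\ge w$ with $(u,\bar a)\mathrel Z(t,\bar b)$ and $(t,\bar b)\mathrel Z(u,\bar a)$;
\item for each $a$ at $w$ there is $b$ at $v$ with $(w,\bar aa)\mathrel Z(v,\bar bb)$;
\item for each $t\ge v$ and $b$ at $t$ there are $u\ge w$ and $a$ at $u$ with $(u,\bar aa)\mathrel Z(t,\bar bb)$.
\end{itemize}
It goes \emph{from $(\M,w)$ to $(\N,v)$} if it relates $w$ to $v$ with empty tuples. The last three clauses are exactly what is needed for $\to$, $\exists$ and $\forall$ in the following statement.

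\begin{lemma}\label{L:closure}
The properties of pairs $(w,\bar a)$ preserved along a given asimulation are closed under arbitrary conjunctions and disjunctions, and under $\to$, $\exists$ and $\forall$ read by Kripke's clauses.
\end{lemma}

Call a model \emph{saturated} if the following hold for all $w$, all $\bar a$ at $w$, and all sets $\Gamma,\Delta$ of $\cL'$-formulas in $\bar x,y$.
\begin{itemize}
\item[(S1)] If each finite part of $\Gamma$ is satisfied at $w$ by $\bar a$ and some $b\in A_w$, then so is $\Gamma$.
\item[(S2)] If each finite part of $(\Gamma,\Delta)$ is satisfied at some $v\ge w$ by $\bar a$ and some $b\in A_v$, then so is $(\Gamma,\Delta)$.
\end{itemize}

\begin{lemma}[\cite{obz}]\label{L:HM}
If $\M$ and $\N$ are saturated and every $\cL'$-sentence true at $(\M,w)$ is true at $(\N,v)$, then there is an asimulation from $(\M,w)$ to $(\N,v)$.
\end{lemma}
\begin{proof}
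Relate two pairs if every $\cL'$-formula true of the first is true of the second. The last three clauses follow from (S2), (S1) and (S2). The finite parts are transferred by formulas $\bigwedge\Gamma\to\bigvee\Delta$, $\exists y\bigwedge\Gamma$ and $\forall y\bigvee\Delta$ respectively.
\end{proof}

\subsection{Covers by trees}
A \emph{morphism} $f:\M\to\K$ is a monotone map of worlds together with maps from the domain at $w$ to the domain at $f(w)$. These must respect transitions and constants, and preserve and reflect atomic formulas. It is a \emph{cover} if the maps of domains are onto and $f(\up w)=\up f(w)$ for all $w$. The graph of a cover, together with its converse, is an asimulation.

A model is \emph{normal} if its frame is a rooted tree of height at most $\omega$ and, in case $\cL'$ has no equality, its transitions are injective and distinct constants denote distinct objects. An \emph{end extension} of $\M$ is an extension in which the worlds of $\M$ form a downward closed set.

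\begin{lemma}\label{L:lift}
If $\M$ is normal, every morphism $f:\M\to\K$ extends to a cover $\N\to\K$, where $\N$ is a normal end extension of $\M$. In particular, every pointed model $(\K,k)$ has a normal cover whose root is sent to $k$.
\end{lemma}
\begin{proof}
Recursively give each world $u$, old or new, one new child for each $v\ge f(u)$, and send this child to $v$. If $\cL'$ has equality, $f$ is injective on each domain. Let the domain at $u$ be a copy of the domain at $f(u)$, extending $A_u$ if $u$ is old, and copy the transitions from $\K$.

If $\cL'$ has no equality, proceed upwards. At the root, add to the old domain a new copy of the domain at its image. At any other $u$, take a copy of the domain just built at the parent. If $u$ is old, amalgamate this copy with $A_u$ along the transition of $\M$. If $\cL'=\mathsf{IL}$, add also a new copy of the domain at $f(u)$. The evident maps to the domains of $\K$ are onto; for $\mathsf{CD}$ this is because the transitions of $\K$ are onto.

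In both cases pull the predicates back from $\K$. For the last claim start with the one-world submodel at $k$, in which each constant is given its own copy of its value if there is no equality.
\end{proof}

\section{Abstract extensions and their properties}\label{S:abstract}

An \emph{abstract intuitionistic logic $\cL$ extending $\cL'$} \cite[Section~4]{obz} assigns a set of sentences to each signature and has the same models as $\cL'$. Each sentence belongs to a finite signature. Truth at a pointed model is invariant under isomorphisms, expansions and renamings. The logic contains the sentences of $\cL'$, and is closed under $\wedge,\vee,\to$ and quantification over constants. We write $\cL\bowtie\cL'$ if each of its sentences is equivalent to an $\cL'$-sentence of the same signature.

$\cL$ is \emph{preserved under asimulations} if its sentences true at $(\M,w)$ are true at $(\N,v)$ whenever there is an asimulation from $(\M,w)$ to $(\N,v)$. Truth at $w$ is then persistent and depends only on the submodel on $\up w$. A sentence with additional constants can be treated as a formula $\varphi(\bar x)$, evaluated on $\up w$ with the constants naming $\bar a$, and the connectives and quantifiers obey Kripke's clauses \cite[Section~4.2]{obz}. Covers preserve and reflect these formulas. We write $\M\preccurlyeq_\cL\N$ if $\M$ is a submodel of $\N$ and the inclusion preserves and reflects them.

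\begin{definition}
Let $\cL$ extend $\cL'$ and be preserved under asimulations.
\begin{itemize}
\item $\cL$ is \emph{$\star$-compact} if a pair of sets of sentences is satisfiable whenever all its finite parts are.
\item $\cL$ has \emph{TUP} if $\M_0\preccurlyeq_\cL\M_1\preccurlyeq_\cL\cdots$ implies $\M_n\preccurlyeq_\cL\bigcup_{k<\omega}\M_k$ for all $n$.
\item $\cL$ has the \emph{weak union property} if for each sentence $\varphi$ there is a limit ordinal $\delta$ such that, whenever $\M_\xi\preccurlyeq_\cL\M_\eta$ for all $\xi<\eta<\delta$ and $\M_0,w\models\varphi$, also $\bigcup_{\xi<\delta}\M_\xi,w\models\varphi$.
\item $\cL$ \emph{relativizes} if for all sentences $\varphi,\chi$ and each unary predicate $O$ there is a sentence $\varphi^{O,\chi}$ as follows. Delete from the submodel of $\M$ on $\up w$ the worlds where $\chi$ holds and the objects outside $O$. Whenever the result is a model $\M'$ containing $w$, we have $\M,w\models\varphi^{O,\chi}$ iff $\M',w\models\varphi$.
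\item Let $\cL^\sim$ be the closure of the $\cL$-formulas under the connectives and quantifiers, read by Kripke's clauses, and Boolean negation $\sim$. Then $\cL$ is \emph{Boolean compact} if every finitely satisfiable set of $\cL^\sim$-sentences is satisfiable.
\end{itemize}
\end{definition}

Restricting to the worlds where a sentence \emph{holds} changes no truth values, so it needs no clause. The logic $\cL'$ has all five properties. Both forms of compactness come from classical compactness, and relativization is included in the proof of Lemma~\ref{L:rel}. The next lemma isolates the final step of the argument in \cite{obz}.

\begin{lemma}\label{L:criterion}
Let $\cL$ extend $\cL'$, be $\star$-compact and be preserved under asimulations. Suppose that for each sentence $\varphi$ of a finite signature $\Theta$, every pointed $\Theta$-model agrees with some saturated pointed $\Theta$-model on $\varphi$ and on all $\cL'$-sentences. Then $\cL\bowtie\cL'$.
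\end{lemma}
\begin{proof}
Let $\M,w\models\varphi$. By the hypothesis and Lemma~\ref{L:HM}, the $\cL'$-sentences true at $(\M,w)$ jointly imply $\varphi$. By $\star$-compactness one of them, say $\psi_{\M,w}$, does. The pair consisting of $\{\varphi\}$ and the set of all the $\psi_{\M,w}$ is unsatisfiable. Hence $\varphi$ is equivalent to a finite disjunction of these sentences.
\end{proof}

\section{A new intuitionistic quantifier}\label{S:Q}

\subsection{Systems and ranks}
Let $U(x)$ and $N(x)$ be persistent formulas with parameters at a world $w$. Write $\forall^Ux\,\varphi$ for $\forall x(Ux\to\varphi)$, and $\ff$ for $\forall^Ux\,Nx$. The \emph{system} of $(U,N)$ at $w$ consists of the poset $V=\{v\ge w: v\not\models\ff\}$ and, for $v\in V$, the families
\[
\F_v=\{[a]: a\in A_v,\ v\models Ua\},\qquad\text{where }[a]=\{t\in V_v: t\models Na\},\quad V_v=V\cap\up v.
\]
The set $V$ is downward closed in $\up w$. If $F\in\F_v$ and $t\in V_v$, then $F\cap V_t\in\F_t$, and we denote it again by $F$. The notions below are defined from the system alone, with worlds ranging over $V$. Whether they apply to a world $v$ depends only on the part of the system on $V_v$.

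Call $v'$ a \emph{strict successor} of $v$ if there are $t$ with $v\le t\le v'$ and $F\in\F_t$ with $t\notin F$ and $v'\in F$. For an upward closed set $X$, let $\Box X$ consist of the worlds all of whose strict successors lie in $X$. Put
\[
\Box^0X=X,\qquad \Box^{<\alpha}X=\bigcup_{\beta<\alpha}\Box^\beta X,\qquad\Box^\alpha X=\Box\Box^{<\alpha}X\quad(\alpha>0).
\]
The \emph{rank} $\rk(v/X)$ is the least $\alpha$ with $v\in\Box^\alpha X$, or $\infty$ if there is none. It is $0$ exactly on $X$ and never increases along $\le$. Outside $X$ it is the least positive ordinal above the ranks of all strict successors.

When writing formulas, we identify $X$ with the property of lying in $X$ or outside $V$; worlds outside $V$ thus get rank $0$. Then $[a]$ is expressed by $Na$, and $\Box X$ by
\[
\forall^Ux\,(Nx\vee(Nx\to X)).
\]
This is the Kuznetsov--Muravitsky modality (see \cite{esakia}), restricted to a definable family of propositions.

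A world $u\in V$ is \emph{good} if it satisfies
\[
B:=\exists x\,Ux\wedge\forall^Ux\,\bigl(((\Box Nx\to Nx)\to Nx)\wedge\exists x'(Ux'\wedge(Nx\leftrightarrow\Box Nx'))\bigr).
\]
In terms of the system, this says that $\F_u\neq\emptyset$ and that for all $t\in V_u$ and $F\in\F_t$ two things hold. If $t\notin F$, then $t$ sees a world of $\Box F\setminus F$; and $F=\Box F'$ on $V_t$ for some $F'\in\F_t$. Note that if $U$ and $N$ are $\cL'$-formulas, then so are $\ff$, $B$ and $\Box^kNx$ for finite $k$.

\begin{lemma}\label{L:ladder}
If $u$ is good, then for each $L<\omega$ there is a \emph{ladder of length $L$} above $u$, that is, there are worlds $u\le v(L)<\dots<v(0)$ and sets $F_0,\dots,F_L\in\F_{v(L)}$ with
\[
F_{k+1}=\Box F_k\quad(k<L),\qquad v(k)\in\Box F_k\setminus F_k\quad(k\le L).
\]
\end{lemma}
\begin{proof}
As $u\in V$, there are $t\in V_u$ and $F_L\in\F_t$ with $t\notin F_L$. Goodness gives $v(L)\ge t$ in $\Box F_L\setminus F_L$, and then $F_{L-1},\dots,F_0$. Since $v(k+1)\notin\Box F_k$, it has a strict successor $v(k)\notin F_k$. Since $v(k+1)\in\Box F_{k+1}$, we have $v(k)\in F_{k+1}=\Box F_k$.
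\end{proof}

\subsection{The quantifier defined}
Using G\"odel's pairing function, fix an injection $\langle\cdot\rangle$ of quadruples of ordinals into the non-zero limit ordinals which sends quadruples below $\kappa^+$ to ordinals below $\kappa^+$, for each infinite cardinal $\kappa$. A \emph{code} of a set $\tau$ is a pair $(\delta,e)$, where $\delta$ is an infinite ordinal and $e:\delta\times\delta\to2$ is the characteristic function of a well-founded relation whose Mostowski collapse sends $0$ to $\tau$. Put
\[
C(\delta,e)=\{\langle\delta,\xi,\zeta,e(\xi,\zeta)\rangle:\xi,\zeta<\delta\}.
\]
A set of hereditary cardinality at most $\kappa$ has a code $(\delta,e)$ for every $\delta\ge\kappa$.

\begin{definition}\label{D:Q}
Fix a system.
\begin{enumerate}
\item A world $v$ is a \emph{gap over $F\in\F_v$} if $\rk(v/F)=\omega$. Let $G(F)$ be the set of worlds that see no gap over $F$.
\item A world $t$ \emph{shows} a non-zero limit ordinal $\alpha$ if $t$ is a gap over some member of $\F_t$, and $\alpha\le\rk(t/G(F))<\alpha+\omega$ for some $F\in\F_t$.
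\item A world $v$ \emph{reads} a set $\tau$ if $\tau$ has a code $(\delta,e)$ such that each $\alpha\in C(\delta,e)$ is shown by some world of $V_v$.
\item The \emph{trace} of $X\subseteq V$ is $\tr X=\{y:\text{some world of $X$ reads }(0,y)\}$. The \emph{portrait} of $u$ is $\Por(u)=\{(\tr V_v,\tr F): v\in V_u,\ F\in\F_v\}$.
\item A world $u$ is \emph{certified} if it is good and reads $(1,d)$ for some set of pairs $d$ such that $d=\{(Y,Z)\in\Por(u):Y\in\dom d\}$.
\end{enumerate}
The logic $\cL'(\Q)$ adds to $\cL'$ the following rule: if $U$ and $N$ are formulas, then so is $\Q x(U,N)$, with $x$ bound. This formula holds at $w$, for given values of its free variables, iff the system of $(U,N)$ at $w$ contains no certified world.
\end{definition}

Occurrences of $\Q$ may be nested, and $U,N$ may have further free variables. Truth is persistent, depends only on $\up w$ and is invariant under isomorphisms. So $\cL'(\Q)$ is an abstract intuitionistic logic extending $\cL'$.

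\begin{lemma}\label{L:pres}
$\cL'(\Q)$ is preserved under asimulations.
\end{lemma}
\begin{proof}
We use induction on formulas. By Lemma~\ref{L:closure} it suffices to express $\Q x(U,N)$ from $U$ and $N$ by the operations listed there. Define
\begin{align*}
g(x)&:=\Box^\omega Nx\to\Box^{<\omega}Nx,\\
s_\alpha&:=\forall^Ux\,\forall^Ux'\bigl(\Box^\omega Nx\wedge\Box^{<\alpha+\omega}g(x')\to\Box^{<\omega}Nx\vee\Box^{<\alpha}g(x')\bigr),\\
r_\tau&:=\bigwedge_{(\delta,e)\text{ codes }\tau}\ \bigvee_{\alpha\in C(\delta,e)}s_\alpha,\\
p_{Y,Z}&:=\forall^Ux\Bigl(\bigwedge_{y\notin Y}r_{(0,y)}\wedge\bigwedge_{y\notin Z}(Nx\to r_{(0,y)})\to\ff\vee\bigvee_{y\in Y}r_{(0,y)}\vee\bigvee_{y\in Z}(Nx\to r_{(0,y)})\Bigr).
\end{align*}
For $x$ in $U$ these all hold outside $V$. At $v\in V$ they say, in order, that $v\in G([x])$, that no world of $V_v$ shows $\alpha$, that $v$ does not read $\tau$, and that $(Y,Z)\notin\Por(v)$. Hence $\Q x(U,N)$ is the conjunction, over all sets of pairs $d$, of
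\[
B\wedge\bigwedge_{Y\in\dom d,\ (Y,Z)\notin d}p_{Y,Z}\ \to\ \ff\vee r_{(1,d)}\vee\bigvee_{(Y,Z)\in d}p_{Y,Z}.
\]
Some conjunctions are indexed by proper classes. This is harmless, since each conjunct is preserved.
\end{proof}

\begin{lemma}\label{L:rel}
$\cL'(\Q)$ relativizes.
\end{lemma}
\begin{proof}
We combine restriction of quantifiers with Friedman's translation \cite{fr}. Let $\varphi'=\varphi\vee\chi$ if $\varphi$ is atomic or $\bot$, let $'$ commute with $\wedge,\vee,\to$, and put
\[
(\forall x\varphi)'=\forall x(Ox\to\varphi'),\quad(\exists x\varphi)'=\chi\vee\exists x(Ox\wedge\varphi'),\quad(\Q x(U,N))'=\Q x(Ox\wedge U',N').
\]
By induction, $\varphi'$ holds wherever $\chi$ does. At the worlds of $\M'$, with parameters from $\M'$, it holds in $\M$ iff $\varphi$ holds in $\M'$. In the case of $\Q$, the system of $(Ox\wedge U',N')$ is empty where $\chi$ holds, and elsewhere it equals the system of $(U,N)$ in $\M'$.
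\end{proof}

\subsection{Weak models}
We borrow the device of weak models from Keisler \cite{kei}. Given a signature $\Theta$, let $\Theta^+$ add a predicate letter $P_\theta(\bar z)$, possibly nullary, for each $\Theta$-formula $\theta(\bar z)=\Q x(U,N)$. Let $\varphi^\circ$ be the $\cL'$-formula obtained from $\varphi$ by replacing each outermost such subformula by its letter.

An \emph{instance} at a world $w$ of a $\Theta^+$-model is a pair $\rho=(\theta,\bar b)$ with $\bar b$ at $w$. We regard it also as an instance at every $v\ge w$. Its system is that of $(U^\circ,N^\circ)$ with parameters $\bar b$, and we write $P_\rho$ for $P_\theta(\bar b)$.

\begin{definition}
A $\Theta^+$-model is a \emph{weak model} if, for all instances $\rho,\sigma$ at any world $w$:
\begin{itemize}
\item[(W1)] if $P_\rho$ fails at $w$, then it fails at some $u\ge w$ that is good for $\rho$;
\item[(W2)] if $\rho$ and $\sigma$ have the same system at $w$, then $w\models P_\rho$ iff $w\models P_\sigma$.
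\end{itemize}
\end{definition}

In (W2) the systems are to be equal, not just isomorphic. So the weak models are axiomatized by a set of classical first-order sentences, which is recursive if $\Theta$ is finite. Every $\Theta$-model becomes a weak model when each $P_\theta$ is interpreted by $\theta$, and then $\varphi$ and $\varphi^\circ$ agree in it.

\section{The main results}\label{S:main}

\subsection{The main results formulated}

\begin{theorem}\label{T:pos}
Let $\cL$ be an abstract intuitionistic logic that extends a standard logic $\cL'$ and is preserved under asimulations. The following are equivalent:
\begin{enumerate}
\item $\cL\bowtie\cL'$;
\item $\cL$ is $\star$-compact and has the weak union property;
\item $\cL$ is Boolean compact and relativizes.
\end{enumerate}
\end{theorem}

TUP implies the weak union property with $\delta=\omega$, so this contains the main theorem of \cite{obz}. The next theorem shows that the union property cannot be deleted from (2), and that $\star$-compactness is not enough in (3).

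\begin{theorem}\label{T:neg}
For every standard logic $\cL'$, the logic $\cL'(\Q)$ is strictly more expressive than $\cL'$, and:
\begin{enumerate}
\item it is preserved under asimulations and relativizes;
\item it is $\star$-compact;
\item each satisfiable pair of sets of its $\Theta$-sentences is satisfied in a model with at most $|\Theta|+\aleph_0$ worlds and objects;
\item its valid sentences in any finite signature are recursively enumerable.
\end{enumerate}
Moreover, $\cL'$ has a proper class of pairwise incomparable extensions satisfying \textup{(1)} and \textup{(2)}, and no abstract intuitionistic logic extends them all.
\end{theorem}

\subsection{The first theorem proven}
We have noted that (1) implies (2) and (3). The next lemma adapts the method of \cite{op,obz}, in which a diagram is written with predicates, so that it also applies at limit stages.

\begin{lemma}\label{L:step}
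Let $\cL$ be as in Theorem~\ref{T:pos} and $\star$-compact. Let $(\M_\xi)_{\xi<\gamma}$, with $\gamma>0$, be a $\preccurlyeq_\cL$-chain of normal models and end extensions, with union $\M$. Then $\M$ has a normal end extension $\M_\gamma$ such that $\M_\xi\preccurlyeq_\cL\M_\gamma$ for all $\xi<\gamma$, and such that whenever the hypothesis of \textup{(S1)} or \textup{(S2)} holds in $\M$, its conclusion holds in $\M_\gamma$.
\end{lemma}
\begin{proof}
The model $\M$ is normal. Expand its classical structure by a relation $T_\varphi(w,\bar a)$ for each $\cL$-formula $\varphi$, recording its truth in any $\M_\xi$ that contains $w$ and $\bar a$. For $\cL'$-formulas this is truth in $\M$. Let $\M^*$ be an $\aleph_0$-saturated classical elementary extension. By Lemma~\ref{L:lift} the inclusion extends to a cover $\pi:\cS\to\M^*$, where $\cS$ is a normal end extension of $\M$. Say that $\varphi(\bar a)$ is \emph{intended} at a world $w$ of $\cS$ if $T_\varphi(\pi w,\pi\bar a)$.

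The conclusions of (S1) and (S2) that we need hold in $\M^*$, and hence hold in $\cS$ for intended truth. So it suffices to find a normal end extension of $\cS$ in which, on $\cS$, truth is intended truth.

For each world $w$ of $\cS$ take sentences $E_w,D_w$ of the form $\forall x\,Px$ with new letters $P$. For each object $a$ take a new unary letter $P_a$. Let $r$ be the root. Let $\Gamma$ consist of $E_r$, of $P_a(c)$ whenever $a$ is the value of the constant $c$ at $r$, and of the following sentences, where $u$ is the parent of $w$:
\begin{align}
&(E_w\to D_w)\to D_u,\label{d1}\\
&E_w\to\exists x\,P_ax&&\text{for $a$ at $w$},\label{d2}\\
&\forall x(E_w\wedge P_ax\to P_{a|w}x)&&\text{for $a$ at $u$},\label{d3}\\
&\textstyle\forall\bar x(E_w\wedge\bigwedge_iP_{a_i}x_i\to\varphi(\bar x))&&\text{if $\varphi(\bar a)$ is intended at $w$},\label{d4}\\
&\textstyle\forall\bar x(E_w\wedge\bigwedge_iP_{a_i}x_i\wedge\varphi(\bar x)\to D_w)&&\text{if it is not}.\label{d5}
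\end{align}
For $w=r$ we omit \eqref{d1} and \eqref{d3}.

A finite part of $(\Gamma,\{D_r\})$ depends on finitely many classical facts about the $\pi$-images of finitely many worlds and objects. By elementarity these facts hold of some worlds $h(w)$ and objects $h(a)$ of $\M$, all lying in one $\M_\xi$. In $\M_\xi$ let $E_w$ hold exactly on $\up h(w)$, let $D_w$ fail exactly on $\dn h(w)$, and let $P_a$ hold exactly of the images of $h(a)$. The finite part is then satisfied at $h(r)$. So some $(\K,k)$ satisfies $(\Gamma,\{D_r\})$.

Put $f(r)=k$. Using \eqref{d1}, choose recursively worlds $f(w)\ge f(u)$ at which $E_w$ holds and $D_w$ fails. For $a$ at $w$ choose an object $f(a)$ satisfying $P_a$ at $f(w)$, as follows. At the root, send values of constants to values of the same constants. If $a=b|w$ with $b$ at $u$, take $f(b)|f(w)$, as \eqref{d3} allows. Otherwise use \eqref{d2}. Without equality these instructions are unambiguous by normality. With equality they are unambiguous because \eqref{d4} makes the object satisfying $P_a$ at $f(w)$ unique.

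By \eqref{d4} and \eqref{d5}, $\varphi(f\bar a)$ holds at $f(w)$ iff $\varphi(\bar a)$ is intended at $w$. In particular $f:\cS\to\K$ is a morphism. Extend it to a cover $\M_\gamma\to\K$ by Lemma~\ref{L:lift}. Since covers preserve and reflect $\cL$-formulas, $\M_\gamma$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pos}]
In each case we verify the hypothesis of Lemma~\ref{L:criterion} for given $\varphi$, $\Theta$ and $(\M,w)$.

(2)$\Rightarrow$(1). Let a new unary letter $R$ hold of all objects at the worlds where $\varphi$ holds, and of none elsewhere. Let $\delta$ be given by the weak union property for $\varphi\leftrightarrow\forall x\,Rx$. Start with a normal cover of the expanded model whose root is sent to $w$, and use Lemma~\ref{L:step} to build a chain of length $\delta$.

The inclusions into the union preserve and reflect $\cL'$-formulas. The hypotheses of (S1) and (S2) say that certain formulas $\exists y\bigwedge\Gamma_0$ are true, or that certain formulas $\forall y(\bigwedge\Gamma_0\to\bigvee\Delta_0)$ are false. So they pass from the union to any $\M_\xi$ containing the world and parameters concerned. The conclusions then hold in $\M_{\xi+1}$, and hence in the union. Thus the union is saturated. At its root $\varphi\leftrightarrow\forall x\,Rx$ holds, and $\forall x\,Rx$ has its original truth value. Hence so does $\varphi$, and we take the $\Theta$-reduct.

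(3)$\Rightarrow$(1). Boolean compactness implies $\star$-compactness. In $\cL^\sim$ we can use classical connectives and quantifiers at the current world, and say ``at every successor'' and ``at some successor''. Since $\Theta$ is finite, each pair $p$ of sets of $\cL'$-formulas in $\bar x,y$ is the union of an increasing sequence of finite pairs $p_k$, with $p_0$ empty. Let $O$ be a new unary letter, and let $p_k^O(\bar x,y)$ say that $y$ is in $O$ and that the relativization of $p_k$ to $O$ is satisfied.

A \emph{pointer} is a formula $P^+\wedge{\sim}P^-$ with new letters $P^\pm$. Take pointers $S(n,\bar x)$, one for each length of $\bar x$, and pointers $R_p(n,y)$ and $R'_p(n,y)$ for each $p$. Let $\Sigma$ consist of:
\begin{enumerate}
\item[(a)] $\exists x\,Ox$, $\forall x(Ox\vee\neg Ox)$, and $Oc$ for the constants $c$ of $\Theta$;
\item[(b)] $\psi^{O,\bot}$ or ${\sim}\psi^{O,\bot}$, according as $\psi$ holds or fails at $(\M,w)$, for $\psi=\varphi$ and for all $\cL'$-sentences $\psi$ of $\Theta$;
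\item[(c)] ``at every world, for all $\bar x$ in $O$ there is $n$ with $S(n,\bar x)$'';
\item[(d)] for all $p$ and $k$: ``at every world, if $S(n,\bar x)$ holds and $\exists y\,p_k^O(\bar x,y)$ holds at some successor, then $\exists y\,R_p(n,y)$ holds at some successor, and at every successor $R_p(n,y)$ implies $p_k^O(\bar x,y)$'';
\item[(e)] the same as (d), with $R'_p$ for $R_p$ and the current world in place of its successors.
\end{enumerate}
In a rooted model of $\Sigma$ the objects in $O$ form a model by (a), where decidability of $O$ takes care of surjectivity. This model agrees with $(\M,w)$ as required by (b), and is saturated by (c)--(e).

It remains to satisfy a finite part of $\Sigma$, in which, say, only $k\le K$ occur. Let $O$ consist of the objects of $\M$. For each world $v$ and tuple $\bar a$ at $v$, add a new object $n_{v,\bar a}$ to every domain, with transitions matching up its copies. Suppose that to some of the new objects $n$ we assign a world $t_n$ and a tuple $\bar b_n$ at $t_n$. Let $P^+$ hold of $(n,\bar b_n)$ at the worlds $\ge t_n$, and $P^-$ at the worlds $>t_n$. Then the pointer holds exactly of the tuples $(n,\bar b_n)$, each at $t_n$ only.

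In this way let $S$ assign $(v,\bar a)$ to $n_{v,\bar a}$. Let $R_p$ assign to it a pair $(t,b)$, with $t\ge v$, at which $\bar ab$ satisfies $p_k$ in $\M$ for the largest possible $k\le K$. Let $R'_p$ do the same subject to $t=v$. The finite part then holds at $w$.
\end{proof}

\subsection{The second theorem proven}
The heart of the proof is that (W1) and (W2) are the only constraints on $\Q$.

\begin{proposition}\label{P:key}
Let $\K_0$ be a weak model for $\Theta$, let $w_0$ be one of its worlds, and let $\kappa\ge|\Theta|+\aleph_0$ be a cardinal. There is a rooted $\Theta$-model, with at most $\kappa$ worlds and objects, whose root satisfies a sentence $\varphi$ of $\cL'(\Q)$ iff $\K_0,w_0\models\varphi^\circ$.
\end{proposition}

We first construct the model, and then prove five lemmas about it.

\subsubsection*{Indiscernibles}
Expand the classical structure of $\K_0$ by:
\begin{itemize}
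\item a constant for $w_0$, and a sort of natural numbers with $0,1,+,<$;
\item for each $\theta$, the relation ``$\rk(v/[a])\le k$ in the instance $(\theta,\bar b)$'' between $v,a,\bar b$ and the number $k$;
\item for each $\theta$, functions of $y,\bar b,L,k$ which, when $y$ is good for $(\theta,\bar b)$, give the worlds $v(k)$ and objects defining the sets $F_k$ of a ladder of length $L$ above $y$;
\item Skolem functions.
\end{itemize}
Let $I$ be a dense linear order without endpoints, of cardinality $\kappa$, and add a greatest element $\infty$. Apply the Ehrenfeucht--Mostowski theorem \cite{em} to the sequence of numbers $5^n$. It gives an elementarily equivalent structure $\K$, generated by order indiscernible numbers $m_i$ $(i\in I\cup\{\infty\})$ with $4m_i<m_j$ for $i<j$. By indiscernibility all $m_i$ are nonstandard.

The structure $\K$ is a weak model of size at most $\kappa$, and we may assume that its worlds are ordinals below $\kappa$. From now on $L=m_\infty$, and a \emph{ladder} is one of the chosen ladders of length $L$ in $\K$. Each finite tuple of $\K$ has a \emph{support}: a finite $J\subseteq I$ such that the tuple is generated by $L$ and the $m_j$ with $j\in J$.

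Induction holds in $\K$, and therefore so does overspill. In particular:
\begin{equation}\label{E:over}
\text{in $\K$, a world of no finite rank over $[a]$ has a strict successor of no finite rank.}
\end{equation}
Indeed, the added relation ``rank $\le k+1$'' fails of this world for some nonstandard $k$. So ``rank $\le k$'' fails of some strict successor.

\subsubsection*{Labels}
A \emph{label} is a pair $\ell=(\ell^-,\ell^+)$ of sets of worlds of $\K$, of one of two kinds. The \emph{principal} label $y$ is $(\dn y,\up y)$. If $v$ is a ladder and $j<L$, with $L-j$ nonstandard, the \emph{limit} label $v(j+\omega)$ has
\[
\ell^-=\bigcup\{\dn v(k): j<k\le L,\ k-j\text{ nonstandard}\},\qquad\ell^+=\bigcup_{n<\omega}\up v(j+n).
\]
In both cases $\ell^-$ is directed upwards, $\ell^+$ is directed downwards, and $\ell^-$ lies entirely below $\ell^+$. Put $\ell\le\ell'$ if $\ell^-\subseteq\ell'^-$ and $\ell^+\supseteq\ell'^+$. Let $A_\ell$ be the set of functions $y\mapsto a|y$ on $\ell^+$, where $a$ is an object at some $w\in\ell^-$. We say that $a$ \emph{represents} this function at $w$. Finitely many members of $A_\ell$ can be represented at a common world.

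\subsubsection*{The tree}
We build a tree $\T$ of height $\omega$ with a monotone labelling $\lambda$. Each node is either \emph{plain} or belongs to exactly one \emph{site}. The root is plain and has label $w_0$. Every node $p$ has a plain child with label $y$ for each $y\in\lambda(p)^+$.

A plain node $q$ with label $y$ \emph{carries} the set $(0,y)$. For each instance $\sigma$ at $y$ in $\K$ such that $y$ is good for $\sigma$ and $P_\sigma$ fails at $y$, it also carries $(1,d(y,\sigma))$, where
\[
d(y,\sigma)=\{(V_t,F):t\in V_y,\ F\in\F_t\}
\]
is computed from the system of $\sigma$ in $\K$. For each $\tau$ carried by $q$ choose a code $(\delta,e)$ with $\kappa\le\delta<\kappa^+$, using different $\delta$ for different pairs $(q,\tau)$.

For each such code, each $\alpha\in C(\delta,e)$, and \emph{each} instance $\rho$ at $y$ for which $y$ is good, attach to $q$ a \emph{site for $\alpha$ and $\rho$}. It has an \emph{index} $i\in I$. Let $m=m_i$ and let $v$ be the ladder for $(y,\rho)$. The nodes of the site are the finite strictly decreasing sequences of ordinals below $\alpha$, ordered by extension, and are labelled as follows.
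\begin{itemize}
\item The empty sequence, the \emph{base}, is a child of $q$ and has label $v(2m+\omega)$.
\item The sequences ending in $0$, the \emph{tips}, have label $v(m+\omega)$.
\item The other sequences of length $n$ have the principal label $v(2m-n)$.
\end{itemize}
The \emph{value} of a node of the site is its last entry, or $\alpha$ for the base.

For each site fix a support of $y$ and the parameters of $\rho$, and call it the support of the site. We require that different sites have different indices. We also require that the index of a site lie outside its own support, and outside the supports of the finitely many sites whose bases are below it. This can be arranged because the tree is built in $\omega$ rounds, each adding at most $\kappa$ nodes, and we may reserve $\kappa$ indices and $\kappa$ ordinals $\delta$ for each round.

Make $\T$ a $\Theta^+$-model. The domain at $p$ is a copy of $A_{\lambda(p)}$, transitions are restrictions of functions, and constants are inherited from $\K$. A predicate holds of $\bar a$ at $p$ iff it holds of $\bar a(y)$ at every $y\in\lambda(p)^+$. There are at most $\kappa$ nodes and objects.

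\begin{lemma}\label{L:truth}
$\T$ is a model allowed by $\cL'$. For each $\cL'$-formula $\varphi$ of $\Theta^+$,
\[
\T,p\models\varphi(\bar a)\iff\K,y\models\varphi(\bar a(y))\text{ for all }y\in\lambda(p)^+.
\]
\end{lemma}
\begin{proof}
If the transitions of $\K$ are injective, a member of $A_\ell$ is determined by any one of its values, so restrictions are injective. If they are surjective, then by directedness each member of $A_{\ell'}$ is represented at every world of $\ell'^-$, so restrictions are surjective.

The equivalence is proved by induction. Atomic formulas, $\bot$ and $\wedge$ are immediate, and $\vee$ uses the directedness of $\lambda(p)^+$. For $\to$ and $\forall$, a counterexample at a node $q\ge p$ gives one at a world of $\lambda(q)^+\subseteq\lambda(p)^+$. Conversely, a counterexample at $y\in\lambda(p)^+$ gives one at the plain child of $p$ with label $y$.

For $\exists$, only the direction from right to left at a limit label $v(j+\omega)$ needs an argument. Represent $\bar a$ at $v(k_0)$, with $k_0-j$ nonstandard. The existential formula holds at all $v(j+n)$. By overspill it holds at some $v(k)$ with $j<k\le k_0$ and $k-j$ nonstandard. A witness there represents a witness at $p$.
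\end{proof}

Thus membership in $V$, goodness and finite ranks are the same at a node with principal label $y$ as at $y$ in $\K$.

\begin{lemma}\label{L:gaps}
Fix an instance at a node $p\in V$, and let $F\in\F_p$. If $p$ has a principal label, it is not a gap over $F$. If it has label $v(j+\omega)$, it is a gap over $F$ iff the ranks over $F$ of the worlds $v(j+n)$, computed in $\K$, are all finite and are unbounded.
\end{lemma}
\begin{proof}
Suppose that $p$ has principal label $y$ and no finite rank. By \eqref{E:over}, $y$ has a strict successor $y'$ of no finite rank, witnessed by some $t$ with $y\le t\le y'$. Passing to a child labelled $t$, and then to its child labelled $y'$, we get a strict successor of $p$ of no finite rank. So $\rk(p/F)>\omega$.

Now let $p$ have label $v(j+\omega)$. If $p$ is a gap, its children labelled $v(j+n)$ have rank at most $\omega$, hence finite rank by the first part. These ranks are unbounded, since otherwise $p$ would have finite rank by Lemma~\ref{L:truth}. Conversely, if they are finite and unbounded, then $p$ has no finite rank. Each child of $p$ has a label above some $v(j+n)$, so all proper successors of $p$ have finite rank. Hence $\rk(p/F)=\omega$.
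\end{proof}

The next lemma is the reason for using indiscernibles. It prevents parameters from combining many sites into an unintended pattern.

\begin{lemma}\label{L:finite}
Fix an instance at a node $t\in V$, and let $F=[a]\in\F_t$. Represent $a$ and the parameters at some $w\in\lambda(t)^-$, and let $J$ be a support of $w$ and the representatives. Then every gap over $F$ in $V_t$ is the base or a tip of a site with index in $J$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:gaps} such a gap $p$ has a limit label $v(j+\omega)$, where $j$ is $m_i$ or $2m_i$ and $i$ is the index of its site. For some finite $k$, the statement ``$w\le v(j)$ and $\rk(v(j)/[a])\le k$'' holds in $\K$.

Suppose $i\notin J$. Then $i$ lies outside the union of $J$ and the support of the site. By density some $i'>i$ in $I$ has the same position relative to this finite set. So the statement remains true when $m_i$ is replaced by $m_{i'}$. This replaces $j$ by some $j'\le L$ with $j'-j$ positive and nonstandard. Hence all $v(j+n)$ have rank at most $k$, contrary to Lemma~\ref{L:gaps}.
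\end{proof}

\begin{lemma}\label{L:show}
In any instance, if a node $t$ shows $\alpha$, then some site for $\alpha$ has its base in $V_t$. The base of a site for $\alpha$ and $\rho$ shows $\alpha$ in the instance $\rho$.
\end{lemma}
\begin{proof}
Fix an instance at a node $t\in V$ with a limit label. Let $F\in\F_t$, and let $J$ be as in Lemma~\ref{L:finite}. Call the edge from $p$ to a child $p'\in V$ \emph{strict} if some member of $\F_p$ contains $p'$ but not $p$. A node is a strict successor of $p$ iff the path from $p$ to it contains a strict edge.

Consider a site with base $\ge t$. By Lemma~\ref{L:gaps}, either all or none of its tips are gaps over $F$. By Lemma~\ref{L:truth}, whether an edge between two of its principally labelled nodes is strict depends only on the length $n$ of the lower sequence. If it is strict, call $n$ a \emph{strict length}. Call the site \emph{live} if its tips are gaps over $F$ and it has infinitely many strict lengths. There are finitely many live sites, as their indices lie in $J$. Let $\alpha^*$ be the largest of their ordinals, or $0$ if there are none. We claim that
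\begin{equation}\label{E:rank}
\alpha^*\le\rk(t/G(F))<\alpha^*+\omega.
\end{equation}
In proving this, all ranks are over $G(F)$.

\emph{Lower bound.} Every node of a live site sees a tip, so it lies outside $G(F)$. We show by induction on $\mu$, zero or a limit, that its nodes of value $\ge\mu$ have rank $\ge\mu$. Let $\mu'<\mu$ be zero or a limit. A node of value $\ge\mu$ can be prolonged by $\mu'+n,\mu'+n-1,\dots,\mu'+1$. The last node has rank $\ge\mu'$, and the number of strict edges passed is unbounded as $n$ grows. So the rank is at least $\mu'+\omega$ for all such $\mu'$, hence at least $\mu$. Applied to the base, this gives the lower bound.

\emph{Upper bound.} Let $E$ consist of $t$ and of the nodes $\ge t$ that see the base of a site with index in $J$. This set is finite. Let $p\ge t$ lie outside $E$ and outside $G(F)$. By Lemma~\ref{L:finite}, $p$ sees a gap over $F$ in some site $s$ with index in $J$. As $p$ does not see the base of $s$, it lies in $s$, and the gap is a tip. The base of $s$ is $\ge t$, since $t<p$ and $t$ has a limit label.

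Every $p'\ge p$ outside $G(F)$ likewise lies in a site with index in $J$. This site is $s$, since otherwise $p$ would see its base. By induction on the value $\beta$ of $p$, the rank of $p$ is therefore at most $1+\beta$, which is below $\alpha^*$ if $s$ is live. If $s$ is not live, it has some finite number $k$ of strict lengths. A path from $p$ within $s$ then has at most $k+1$ strict edges, and $p$ has rank at most $k+2$.

Only finitely many sites are involved. So for some positive integer $K$, all nodes $\ge t$ outside $E$ have rank below $\alpha^*+K$. Working down through $E$, we see that $t$ has rank at most $\alpha^*+K+|E|$. This proves \eqref{E:rank}.

If $t$ shows $\alpha$ by means of $F$, then $t$ is a gap and so has a limit label. Now \eqref{E:rank} gives $\alpha=\alpha^*$, which proves the first assertion.

For the second, let $t$ be the base of the site and $i$ its index, and use the sets $F_k$ of its ladder. In the instance $\rho$ we have $\rk(v(j+n)/F_j)=n+1$. So $t$ is a gap over $F_{2m}$, and the tips are gaps over $F_m$. Every length $n\ge1$ is strict, as $F_{2m-n}$ shows. For $F=F_m$ we may take $J$ to be the support of the site together with $i$. No other site above $t$ has its index in this set. Hence $\alpha^*=\alpha$, and $t$ shows $\alpha$.
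\end{proof}

\begin{lemma}\label{L:read}
Let a node $u$ be good for an instance $\rho$. In this instance, a node $p\in V_u$ reads $\tau$ iff some plain node of $V_p$ carries $\tau$.
\end{lemma}
\begin{proof}
Let $q\in V_p$ be plain and carry $\tau$, with chosen code $(\delta,e)$. Then $q$, and hence its label, is good for $\rho$. So for each $\alpha\in C(\delta,e)$ a site for $\alpha$ and $\rho$ is attached to $q$. Its base shows $\alpha$ by Lemma~\ref{L:show}, so $p$ reads $\tau$.

Conversely, let $p$ read $\tau$ by a code $(\delta,e)$. By Lemma~\ref{L:show}, for each $\alpha\in C(\delta,e)$ some site for $\alpha$ has its base in $V_p$. So $\delta$ was chosen for a pair $(q,\tau')$, which is unique, and all these sites are attached to $q$. The function $e$ agrees everywhere with the chosen code, so $\tau=\tau'$. Since $p$ sees two different children of $q$, we have $p\le q$. These children lie in $V$, hence so does $q$.
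\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
We first compute portraits. Let a node $u$ be good for $\rho$. A superscript $\rho$ will refer to the systems of $\rho$ in $\K$, at the worlds of $\lambda(u)^+$. By Lemmas~\ref{L:read} and~\ref{L:truth}, for $p\in V_u$ and $[a]\in\F_p$,
\[
\tr V_p=\lambda(p)^+\cap V^\rho,\qquad\tr[a]=\{y\in\lambda(p)^+\cap V^\rho:\K,y\models N^\circ(a(y))\}.
\]
If $p$ has principal label $t$, the first set is $V^\rho_t$, and the second ranges over $\F^\rho_t$ as $a$ varies. If $p$ has a limit label, the first set has no least element, because ladders are strictly monotone and $V^\rho$ is downward closed. Hence, for any set $Y$ of worlds of $\K$ with a least element $t$,
\begin{equation}\label{E:por}
\{Z:(Y,Z)\in\Por(u)\}=\begin{cases}\F^\rho_t&\text{if }t\in\lambda(u)^+\text{ and }Y=V^\rho_t,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}

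We now show, for every instance $\rho$ at a node $p$, that $P_\rho$ fails at $p$ iff the system of $\rho$ at $p$ contains a certified node.

Suppose that $P_\rho$ fails at $p$. It then fails at a world of $\lambda(p)^+$, and by (W1) at some $y\in\lambda(p)^+$ that is good for $\rho$. The plain child $u$ of $p$ with label $y$ is good. It carries $(1,d(y,\rho))$, and so reads this set by Lemma~\ref{L:read}. By \eqref{E:por} it is certified.

Conversely, let $u\ge p$ be certified by means of $d$. By Lemma~\ref{L:read}, $(1,d)$ is carried by a plain node above $u$. So $d=d(y,\sigma)$ for some $y\in\lambda(u)^+$ and some instance $\sigma$, where $y$ is good for $\sigma$ and $P_\sigma$ fails at $y$. Let $t\in V^\sigma_y$ and $Y=V^\sigma_t$. Then $Y$ has least element $t$, and $\{Z:(Y,Z)\in d\}=\F^\sigma_t$, which is non-empty by goodness. Since $u$ is certified, \eqref{E:por} gives $V^\sigma_t=V^\rho_t$ and $\F^\sigma_t=\F^\rho_t$. This holds for all $t\in V^\sigma_y$, including $t=y$. So $\rho$ and $\sigma$ have the same system at $y$. By (W2), $P_\rho$ fails at $y$, and hence at $p$.

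It follows by induction that each formula $\varphi$ of $\cL'(\Q)$ agrees with $\varphi^\circ$ throughout $\T$. By Lemma~\ref{L:truth} and the elementary equivalence of $\K$ and $\K_0$, the $\Theta$-reduct of $\T$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:neg}]
Part (1) is Lemmas~\ref{L:pres} and~\ref{L:rel}. By Proposition~\ref{P:key}, a pair $(\Gamma,\Delta)$ is satisfiable iff $(\Gamma^\circ,\Delta^\circ)$ is satisfied in a weak model, and in that case it has a model of the size stated in (3). The weak models form an elementary class, so classical compactness gives (2). Classical completeness gives (4).

To see that the extension is proper, take the worlds $\mathbb Z$ in their usual order, with a copy of $\mathbb Z$ as each domain and the identity as transitions. Let a unary letter $N$ hold of $a$ at $w$ iff $a\le w$. All six logics allow this model. Put $\theta_0=\Q x(\top,Nx)$, where $\top$ is $\bot\to\bot$. In its system every world lies in $V$, the strict successors of $w$ are the worlds $>w$, and $\Box[a]=[a-1]$. So every world is good.

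Expand this model to a weak model in two ways. In the first, all $P_\theta$ are true everywhere. In the second, define $P_\theta$ by recursion on $\theta$ so that it fails exactly when the system contains a good world. Both expansions satisfy (W1) and (W2). Proposition~\ref{P:key}, with $w_0=0$, turns them into two rooted models. Their roots satisfy the same $\cL'$-sentences, but $\theta_0$ holds at the first and fails at the second.

Finally, for each ordinal $\gamma\ge1$ define $\Q_\gamma$ like $\Q$, with $(\gamma,d)$ in place of $(1,d)$. The proofs above go through with $\kappa\ge|\gamma|$, so $\cL'(\Q_\gamma)$ satisfies (1) and (2). Consider the two rooted models just described, built for $\Q_\gamma$, and let $\gamma'\ne0,\gamma$. None of their plain nodes carries a pair $(\gamma',d)$. By Lemma~\ref{L:read}, $\Q_{\gamma'}x(U,N)$ therefore holds throughout both models for all $\cL'$-formulas $U,N$. By induction the two roots agree on all sentences of $\cL'(\Q_{\gamma'})$, yet they disagree on $\Q_\gamma x(\top,Nx)$.

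So the logics $\cL'(\Q_\gamma)$ are pairwise incomparable, and the sentences $\Q_\gamma x(\top,Nx)$ are pairwise inequivalent. An abstract intuitionistic logic has only a set of sentences in the signature $\{N\}$, so it cannot express them all.
\end{proof}

\section{Conclusion}\label{S:end}

Compactness and preservation under asimulations do not characterize any standard intuitionistic first-order logic. Adding relativization, the L\"owenheim--Skolem property and recursive enumerability does not help. A weak union property suffices, and so does relativization together with Boolean compactness. By Theorem~\ref{T:pos}, the logic $\cL'(\Q)$ lacks both the weak union property and Boolean compactness.

Two questions remain open. Our construction uses objects as parameters to keep different sites apart, so it does not decide whether TUP is needed in the propositional theorem of \cite{baok}. Also, although there is no greatest $\star$-compact extension preserved under asimulations, we do not know whether there is a maximal one.

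\end{document}
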